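\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\HH}{H_{\mathfrak m}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\hdeg}{\operatorname{hdeg}}
\newcommand{\bdeg}{\operatorname{bdeg}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title[Regularity and extended degree]
{Regularity and extended degree: a short proof of Nagel's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


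\begin{abstract}
Nagel determined the graded algebras whose Castelnuovo-Mumford regularity is
one less than their smallest extended degree. He described them by their
equations, by their generic initial ideals, and by their Hilbert series. We
give a short proof of this theorem and of its version for modules. The
regularity and the smallest extended degree are the degree and the
coefficient sum of one Laurent polynomial, and this polynomial has no gaps.
In the extremal case this determines the Hilbert series. The equations are
then found by taking greatest common divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R = K[x_0,\ldots,x_n]$ be a polynomial ring over an infinite field.
Extended degrees, which go back to Vasconcelos \cite{V}, replace the
multiplicity for $R$-modules that are not Cohen-Macaulay. Every extended
degree $\Deg$ bounds the regularity: if $M \neq 0$ is a finitely generated
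graded module and $e^+(M)$ is the largest degree of a minimal generator, then
\begin{equation} \label{eq-bound}
\reg M \leq e^+(M) + \Deg M - 1.
\end{equation}
This is due to Doering, Gunston and Vasconcelos \cite{DGV} for algebras and
to Nagel \cite{N} in general. The main theorem of \cite{N} says when equality
holds for Gunston's smallest extended degree $\bdeg$. The module has to be a
shift of an algebra $R/I$, and the algebras that occur can be recognized from
the generators of $I$, from the generic initial ideal of $I$, or from the
Hilbert series (\cite{N}, Theorems 3.5, 4.4 and 4.6). The purpose of this
note is to give a simpler proof of all these statements, in every
characteristic (cf.\ Theorem \ref{thm-main} and Corollary \ref{cor-mod}).

The proof in \cite{N} begins with an inequality for $\Deg - \reg$ under
hyperplane sections. An argument in seven steps then finds the generators of
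$I$, by determining the module structure of $\HH^0(R/I)$ and by lifting
factorizations from a hyperplane section. The remaining implications use all
local cohomology modules of the resulting algebras, and the invariance of
$\bdeg$, regularity and depth under passage to the generic initial ideal.

These steps become unnecessary if one finds the Hilbert series first. In
Section \ref{sec-sections} we attach to $M$ a Laurent polynomial with
non-negative integer coefficients whose degree is $\reg M$ and whose value at
$1$ is $\bdeg M$. It has no gaps from degree $e^+(M)$ on. In Section
\ref{sec-extremal} we count its terms, and obtain at once the bound
(\ref{eq-bound}) and, in case of equality, the cyclicity and the Hilbert
series of $M$. An elementary induction converts this series into equations.
The classification is assembled in Section \ref{sec-class}, and Section
\ref{sec-comments} treats the homological degree. Besides the existence of
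$\bdeg$, which the statement presupposes, we use only textbook results.

Several ingredients have appeared before. Bounding the generators of
$\HH^0(M)$ by the regularity of $M/\HH^0(M)$ is a familiar device; it occurs,
for example, in Step 3 of the proof of \cite{N}, Theorem 3.5. Splitting off a
common factor, and the exact sequence (\ref{eq-seq}), come from the proofs of
Lemma 3.4 and Theorem 4.6 in \cite{N}. The latter proof, however, depends on
the classification being already known. Murai and Hibi showed that the
Hilbert series in question determine the shape of the ideal and of its
generic initial ideals (\cite{MH}, Theorem 1.1 and Lemma 2.6), and they trace
these ideals back to Gotzmann. Our induction has the same outline as theirs.
They produce the common factor by means of Gotzmann's persistence theorem and
a Gr\"obner basis computation, whereas we read off its degree from a pole of
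the Hilbert series. Finally, the absence of gaps is analogous to the
condition defining Dub\'e's standard cone decompositions \cite{D}, which
Nagel has recently related to regularity \cite{N2}. What we add is the direct
passage from equality in (\ref{eq-bound}) to the Hilbert series, and the
resulting arrangement of the proof.

\section{Iterated hyperplane sections} \label{sec-sections}

In this section we express all the invariants to be compared by means of a
sequence of modules of finite length.

Throughout, $K$ is infinite, $\fm = (x_0,\ldots,x_n)$, and all modules are
finitely generated and graded. We write $\ell(M)$ for the length of $M$ and
$H_M = \sum_{j \in \mathbb Z} \dim_K [M]_j \, z^j$ for its Hilbert series.
If $M \neq 0$, the order of the pole of $H_M$ at $z = 1$ is $\dim M$. The
degree of a Laurent polynomial is its largest exponent. The zero polynomial
has degree $-\infty$, and the zero module has regularity $-\infty$.

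An {\it extended degree} is an integer valued function $\Deg$ on modules such
that
\begin{itemize}
\item[(i)] $\Deg M = \Deg M/\HH^0(M) + \ell(\HH^0(M))$;
\item[(ii)] $\Deg M \geq \Deg M/yM$ for a sufficiently general $M$-regular
linear form $y$;
\item[(iii)] $\Deg M$ is the multiplicity of $M$ if $M$ is Cohen-Macaulay.
\end{itemize}
In particular, $\Deg 0 = 0$. There is a unique extended degree for which (ii)
is always an equality (\cite{G}, Theorem 3.1.2). It is denoted by $\bdeg$.

We need three standard properties of the regularity (cf.\ \cite{EG} and
\cite{E}, Section 20.5):
\begin{itemize}
\item[(R1)] $\reg M = \max \{\deg H_L, \, \reg M/L\}$, where $L = \HH^0(M)$.
\item[(R2)] $\reg M/yM = \reg M$ for every $M$-regular linear form $y$.
\item[(R3)] $\Tor_i^R(M,K)$ vanishes in all degrees greater than
$\reg M + i$.
\end{itemize}

Let $M \neq 0$. Starting with $M_0 = M$, we define
$$
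L_i = \HH^0(M_i), \qquad N_i = M_i/L_i, \qquad M_{i+1} = N_i/y_i N_i,
$$
where $y_i$ is a sufficiently general linear form. Since $N_i$ is zero or has
positive depth, $y_i$ is not a zero divisor on $N_i$. Hence $M_i = 0$ for
$i > \dim M$. We put
$$
P_i = H_{L_i} + H_{L_{i+1}} + \cdots.
$$
This is a Laurent polynomial with non-negative integer coefficients.

\begin{lemma} \label{lem-formulas}
With this notation we have:
\begin{itemize}
\item[(a)] $H_M = \sum_{i \geq 0} H_{L_i}/(1-z)^i$.
\item[(b)] $\reg M_i = \deg P_i$ for all $i \geq 0$.
\item[(c)] $\Deg M \geq P_0(1) = \bdeg M$ for every extended degree $\Deg$.
\item[(d)] $\depth M = \min \{i \mid L_i \neq 0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first three claims follow by iterating the relations
\begin{align*}
H_{M_i} & = H_{L_i} + H_{M_{i+1}}/(1-z), \\
\reg M_i & = \max \{\deg H_{L_i}, \, \reg M_{i+1}\}, \\
\Deg M_i & \geq \ell(L_i) + \Deg M_{i+1},
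\end{align*}
the last of which is an equality for $\bdeg$. For (d), note that
$\depth M_i = 0$ if $L_i \neq 0$, and that $\depth M_i = \depth M_{i+1} + 1$
if $L_i = 0 \neq M_i$.
\end{proof}

The whole proof rests on the following observation.

\begin{lemma}[No gaps] \label{lem-gaps}
Let $j \geq e^+(M)$. If $z^j$ does not occur in $P_i$, then $\deg P_i < j$.
\end{lemma}

\begin{proof}
We use descending induction on $i$, starting where $P_i = 0$. If $z^j$ does
not occur in $P_i = H_{L_i} + P_{i+1}$, then $[L_i]_j = 0$, and by induction
$$
\reg N_i = \reg M_{i+1} = \deg P_{i+1} < j.
$$
In the exact sequence
$$
\Tor_1^R(N_i,K) \to L_i/\fm L_i \to M_i/\fm M_i
$$
both outer terms vanish in degrees greater than $j$: the first by (R3), the
last because $M_i$ is a quotient of $M$. So $L_i$ is generated in degrees at
most $j$. As $[L_i]_j = 0$, we get $\deg H_{L_i} < j$, and thus
$\deg P_i < j$.
\end{proof}

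\section{Modules attaining the bound} \label{sec-extremal}

We first determine the Hilbert series of the extremal modules, and then the
ideals that have such a series.

For a sequence $d = (d_0,\ldots,d_m)$ of non-negative integers put
$s_j = d_j + \cdots + d_m$, with $s_{m+1} = 0$, and
$$
H_d = \sum_{j=0}^m z^{s_{j+1}} \, \frac{1 - z^{d_j}}{(1-z)^{j+1}}.
$$
Appending zeros to $d$ does not change $H_d$. The $j$-th summand is zero if
$d_j = 0$, and otherwise its pole at $z=1$ has order $j$. Thus, for
$d \neq 0$, the pole order of $H_d$ is the largest $j$ with $d_j > 0$.

\begin{theorem} \label{thm-series}
Let $M \neq 0$ be a module of dimension $m$, let $e = e^+(M)$, and let $\Deg$
be an extended degree. Then $\reg M \leq e + \Deg M - 1$. If equality holds,
then $M$ is cyclic and $H_M = z^e H_d$, where
$d = (\ell(L_0),\ldots,\ell(L_m))$.
\end{theorem}

\begin{proof}
Put $r = \reg M = \deg P_0$. We have $r \geq e$ by (R3). By Lemma
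\ref{lem-gaps}, each of $z^e,\ldots,z^r$ occurs in $P_0$. Therefore
$$
\Deg M \geq P_0(1) \geq r - e + 1.
$$

Suppose that $\Deg M = r-e+1$. Then $P_0 = z^e + \cdots + z^r$. By Lemma
\ref{lem-formulas}(a), the lowest term of $H_M$ is that of $P_0$, namely
$z^e$. Since $M$ is generated in degrees at most $e$, it is cyclic.

Each $P_i$ is coefficientwise at most $P_0$, so it is the sum of
$P_i(1) = s_i$ of the terms of $P_0$. By Lemma \ref{lem-gaps} these are the
lowest ones, that is, $P_i = z^e (1 - z^{s_i})/(1-z)$. Hence
$$
H_{L_i} = P_i - P_{i+1} = z^e \cdot z^{s_{i+1}} \, \frac{1 - z^{d_i}}{1-z},
$$
and Lemma \ref{lem-formulas}(a) gives $H_M = z^e H_d$.
\end{proof}

Now let $d = (d_0,\ldots,d_n)$. We say that an ideal $I \subseteq R$ has {\it
type} $d$ if
\begin{equation} \label{eq-type}
I = (f_n l_0, \; f_n f_{n-1} l_1, \ldots, \; f_n \cdots f_1 l_{n-1}, \;
f_n \cdots f_0),
\end{equation}
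where $l_0,\ldots,l_{n-1}$ are linearly independent linear forms and each
$f_j$ is a form of degree $d_j$ that is non-zero modulo
$(l_0,\ldots,l_{n-j-1})$. Any of the $d_j$ may be zero, and $I = R$ is
allowed. The choice $l_i = x_i$ and $f_j = x_{n-j}^{d_j}$ gives a monomial
ideal of type $d$, which we call $I_d$.

The definition can be read recursively. If $n = 0$, it says
$I = (x_0^{d_0})$. If $n \geq 1$, it says that $I = f_n \fb$, where
$f_n \neq 0$ has degree $d_n$, the ideal $\fb$ contains a linear form
$l_0 \neq 0$, and $\fb/(l_0)$ has type $d' = (d_0,\ldots,d_{n-1})$ in the
polynomial ring $R/(l_0)$.

\begin{proposition} \label{prop-ideals}
Let $I \subseteq R$ be a homogeneous ideal and let $d = (d_0,\ldots,d_n)$.
Then $H_{R/I} = H_d$ if and only if $I$ has type $d$. In this case the
Hilbert series of $\HH^0(R/I)$ is $z^{s_1} (1 - z^{d_0})/(1-z)$.
\end{proposition}

\begin{proof}
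We use induction on $n$, the case $n = 0$ being clear. Let $n \geq 1$. A
factorization $I = f \fb$ with a form $f \neq 0$ of degree $a$ gives an exact
sequence
\begin{equation} \label{eq-seq}
0 \to (R/\fb)(-a) \stackrel{f}{\longrightarrow} R/I \to R/(f) \to 0.
\end{equation}
From this sequence and the definition of $H_d$ we obtain
\begin{equation} \label{eq-compare}
H_{R/I} = \frac{1 - z^a}{(1-z)^{n+1}} + z^a H_{R/\fb}, \qquad
H_d = \frac{1 - z^{d_n}}{(1-z)^{n+1}} + z^{d_n} H_{d'}.
\end{equation}

Suppose that $I$ has type $d$, and take $f = f_n$. By induction
$H_{R/\fb} = H_{d'}$, so $H_{R/I} = H_d$. Since $n \geq 1$, we have
$\HH^0(R/(f)) = 0$. Hence $\HH^0(R/I) \cong \HH^0(R/\fb)(-d_n)$, and the last
assertion also follows by induction.

Conversely, suppose that $H_{R/I} = H_d$. This series has pole order at most
$n$, so $I \neq 0$. Write $I = f \fb$, where $f$ is the greatest common
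divisor of the elements of $I$. No prime of height one contains $\fb$. Thus
$H_{R/\fb}$, like $H_{d'}$, has pole order at most $n-1$. Multiplying both
expressions in (\ref{eq-compare}) by $(1-z)^n$ and setting $z = 1$, we get
$a = d_n$. It follows that $H_{R/\fb} = H_{d'}$. By induction, this is the
Hilbert series of $K[x_0,\ldots,x_{n-1}]/I_{d'}$, so
$\dim_K [R/\fb]_1 \leq n$. Therefore $\fb$ contains a linear form
$l_0 \neq 0$. For any such form, $\fb/(l_0)$ has type $d'$ by induction.
Hence $I$ has type $d$.
\end{proof}

In \cite{N} these ideals are specified by their number of minimal generators.
The next lemma serves only to translate between the two descriptions. Its
cancellation argument is that of \cite{MH}, Lemma 2.1.

\begin{lemma} \label{lem-gens}
Suppose that $d_0 = \cdots = d_{t-1} = 0 < d_t$, where $0 \leq t \leq n$. An
ideal has type $d$ if and only if it is minimally generated by $n+1-t$ forms
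$$
f_n l_0, \; f_n f_{n-1} l_1, \ldots, \; f_n \cdots f_{t+1} l_{n-t-1}, \;
f_n \cdots f_t,
$$
where the $l_i$ are linear forms and $f_j$ is a form of degree $d_j$.
\end{lemma}

\begin{proof}
Call these forms $g_0,\ldots,g_{n-t}$. Then $g_i = f_n \cdots f_{n-i+1} u_i$,
where $u_i = f_{n-i} l_i$ for $i < n-t$ and $u_{n-t} = f_t$. In
(\ref{eq-type}) the forms $f_0,\ldots,f_{t-1}$ are non-zero constants. So the
ideals of type $d$ are the ideals $(g_0,\ldots,g_{n-t})$ for which
$u_i \notin (l_0,\ldots,l_{i-1})$ for all $i$.

If this condition fails for some $i$, then $g_i \in (g_0,\ldots,g_{i-1})$,
and the generators are not minimal. Suppose that it holds for all $i$. Given
a relation $g_i \in (g_0,\ldots,g_{i-1})$, we could cancel $f_n$, reduce
modulo $l_0$, cancel $f_{n-1}$, reduce modulo $l_1$, and so on, to arrive at
the contradiction $u_i \in (l_0,\ldots,l_{i-1})$. As the degrees of the $g_i$
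weakly increase, the $g_i$ are minimal generators.
\end{proof}

\section{The classification} \label{sec-class}

It remains to bring in generic initial ideals, and to check that all ideals
of type $d$ are extremal for $\bdeg$.

Fix a monomial order with $x_0 > \cdots > x_n$, for instance the reverse
lexicographic order. The generic initial ideal $\gin(I)$ is a monomial ideal
with the same Hilbert series as $I$, and it is Borel-fixed (\cite{E},
Theorems 15.18, 15.20 and 15.26). Of the last property we use only that the
ideal is mapped onto itself by each substitution $x_i \mapsto x_i + x_k$ with
$k < i$.

\begin{lemma} \label{lem-borel}
If $J \subseteq R$ is a Borel-fixed monomial ideal with $H_{R/J} = H_d$,
where $d = (d_0,\ldots,d_n)$, then $J = I_d$.
\end{lemma}

\begin{proof}
This is clear for $n = 0$. For $n \geq 1$ write $J = f \fb$ as in the last
paragraph of the proof of Proposition \ref{prop-ideals}. The greatest common
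divisor $f$ is a monomial of degree $d_n$, and the substitutions preserve
$(f)$ and the monomial ideal $\fb = J : f$. If some $x_i$ with $i > 0$
divided $f$, then so would $x_i + x_0$. Hence $f = x_0^{d_n}$. The ideal
$\fb$ contains a non-zero linear form, hence a variable, hence $x_0$. Now
apply induction to $\fb/(x_0) \subseteq K[x_1,\ldots,x_n]$.
\end{proof}

We can now prove Nagel's theorem.

\begin{theorem} \label{thm-main}
Let $0 \neq I \subsetneq R$ be a homogeneous ideal and put $A = R/I$. The
following conditions are equivalent:
\begin{itemize}
\item[(a)] $\reg A = \bdeg A - 1$.
\item[(b)] $\reg A = \Deg A - 1$ for some extended degree $\Deg$.
\item[(c)] $H_A = H_d$ for some $d = (d_0,\ldots,d_n)$.
\item[(d)] $I$ has type $d$ for some $d = (d_0,\ldots,d_n)$.
\item[(e)] $\gin(I) = I_d$ for some $d = (d_0,\ldots,d_n)$.
\end{itemize}
The sequence $d$ is unique and is the same in {\rm (c)}, {\rm (d)} and
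{\rm (e)}. Moreover,
$$
\bdeg A = d_0 + \cdots + d_n, \qquad \depth A = \min \{j \mid d_j > 0\}.
$$
\end{theorem}

\begin{proof}
Trivially (a) implies (b). Since $\dim A \leq n$, Theorem \ref{thm-series}
shows that (b) implies (c). For fixed $d$, conditions (c) and (d) are
equivalent by Proposition \ref{prop-ideals}. So are (c) and (e), by Lemma
\ref{lem-borel} and because $H_{R/I_d} = H_d$.

Assume (c), and apply the construction of Section \ref{sec-sections} to
$M = A$. By Proposition \ref{prop-ideals}, $H_{L_0}$ is the summand of $H_d$
with index $0$. Thus $M_1$, which is again a quotient of $R$, has Hilbert
series
$$
(1-z)(H_d - H_{L_0}) = H_{(d_1,\ldots,d_n,0)}.
$$
Repeating this step gives $H_{L_i} = z^{s_{i+1}} (1 - z^{d_i})/(1-z)$ for
$i = 0,\ldots,n$. Therefore $d_i = \ell(L_i)$ and
$P_0 = 1 + z + \cdots + z^{s_0 - 1}$. Lemma \ref{lem-formulas} now yields
$\reg A = s_0 - 1$, $\bdeg A = s_0$, and the formula for the depth.
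\end{proof}

\begin{remark}
Let $t = \depth A$. Lemma \ref{lem-gens} turns (d) into the description of
$I$ by $n+1-t$ minimal generators, and (e) reads
$$
\gin(I) = (x_0^{d_n+1}, \; x_0^{d_n} x_1^{d_{n-1}+1}, \ldots, \;
x_0^{d_n} \cdots x_{n-t-1}^{d_{t+1}+1}, \; x_0^{d_n} \cdots x_{n-t}^{d_t}).
$$
If $I$ contains no linear form, then $d_n > 0$, since otherwise $l_0 \in I$.
This is the formulation in \cite{N}, Theorem 4.4, where $I \neq 0$ is tacitly
assumed. The algebra $R$ itself is covered by the next result.
\end{remark}

\begin{corollary} \label{cor-mod}
For an $R$-module $M \neq 0$ of dimension $m$ the following conditions are
equivalent:
\begin{itemize}
\item[(a)] $\reg M = e^+(M) + \bdeg M - 1$.
\item[(b)] $\reg M = e^+(M) + \Deg M - 1$ for some extended degree $\Deg$.
\item[(c)] $M$ is a shift of an algebra $A = R/I$ with $H_A = H_d$ for some
$d = (d_0,\ldots,d_m)$ with $d_m > 0$.
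\end{itemize}
In this case $A \cong K[x_0,\ldots,x_m]/J$ as graded algebras, where $J$ has
type $d$ with $l_i = x_i$ for all $i$.
\end{corollary}

\begin{proof}
Again (a) implies (b). By Theorem \ref{thm-series}, (b) implies (c); here
$d_m > 0$ because $H_d$ has pole order $m$. Assume (c). Condition (a) is not
affected by shifts, so let $M = A$. If $I = 0$, then $\reg A = 0$ and
$\bdeg A = 1$. Otherwise $m \leq n$, and Theorem \ref{thm-main} gives (a)
after appending zeros to $d$.

Finally, $A$ has the same Hilbert series as $K[x_0,\ldots,x_m]/I_d$, so
$\dim_K [A]_1 \leq m+1$. Hence $A \cong K[x_0,\ldots,x_m]/J$ for some ideal
$J$. It has type $d$ by Proposition \ref{prop-ideals}, and a change of
coordinates achieves $l_i = x_i$.
\end{proof}

\section{Comments} \label{sec-comments}

To find the extremal algebras for any other extended degree, it suffices by
Theorem \ref{thm-main} to evaluate that degree on the quotients by ideals of
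type $d$. For completeness we include the computation for the homological
degree, following \cite{N}, Corollary 3.7. If $M$ has dimension $m$ and
multiplicity $\deg M$, this degree is defined by (cf.\ \cite{V})
$$
\hdeg M = \deg M + \sum_{j=0}^{m-1} \binom{m-1}{j}
\hdeg \Ext_R^{n+1-j}(M,R).
$$

\begin{corollary}
Let $0 \neq I \subsetneq R$ be a homogeneous ideal, $A = R/I$, and
$m = \dim A$. Then $\reg A = \hdeg A - 1$ if and only if $I$ has a type $d$
with $d_j = 0$ for $1 \leq j \leq m-2$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main} we may assume that $I$ has type $d$. The ring
$B_j = R/(l_0,\ldots,l_{n-j-1},f_j)$ is zero if $d_j = 0$. Otherwise it is a
complete intersection of dimension $j$ and multiplicity $d_j$. For $n \geq 1$
the sequence (\ref{eq-seq}) with $f = f_n$ gives
$\HH^n(A) \cong \HH^n(B_n)$, and $\HH^j(A) \cong \HH^j(R/\fb)(-d_n)$ for
$j < n$. By induction on $n$, each $\HH^j(A)$ is a shift of $\HH^j(B_j)$.
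Local duality then shows that $\Ext_R^{n+1-j}(A,R)$ is a shift of $B_j$.
Since $H_A = H_d$ gives $\deg A = d_m$, we obtain
$$
\hdeg A = d_m + \sum_{j=0}^{m-1} \binom{m-1}{j} d_j.
$$
The claim follows by comparing with $\reg A + 1 = d_0 + \cdots + d_m$.
\end{proof}

The values of $\bdeg A$ and $\hdeg A$ found above are also instances of
formulas that Nagel and R\"omer \cite{NR} proved for all sequentially
Cohen-Macaulay modules.

\end{document}
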